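# A short proof of the classification of infinitesimal Hecke algebras of $\mathfrak{so}_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Tsymbaliuk's classification of the infinitesimal Hecke algebras of $\mathfrak{so}_N$, $N\ge 3$. After symmetrization, the PBW condition says that the deformation is the gradient of an invariant polynomial satisfying the Plücker equations. On a Cartan subalgebra these equations become a two-term recursion, whose solutions are spanned by the complete symmetric polynomials. Two supplements treat the continuous Hecke algebras of $\mathrm{SO}_N$ and the isomorphism with finite $W$-algebras.

## 1. Introduction

Let $N\ge3$ and let $V=\mathbb C^N$ have the standard bilinear form and orthonormal basis $e_1,\dots,e_N$. Put $G=\mathrm{SO}_N$ and $\mathfrak g=\mathfrak{so}_N$. We identify $\wedge^2V$ with $\mathfrak g$ by $x\wedge y=xy^t-yx^t$, and $S(\mathfrak g)$ with $\mathbb C[\mathfrak g]$ by the form $\langle A,B\rangle=-\frac12\operatorname{tr}AB$.

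For a $\mathfrak g$-equivariant linear map $\kappa:\wedge^2V\to U(\mathfrak g)$, set
$$H_\kappa=\bigl(U(\mathfrak g)\ltimes TV\bigr)\big/\bigl([x,y]-\kappa(x,y):\ x,y\in V\bigr).$$
Filter $H_\kappa$ by $\deg V=1$ and $\deg\mathfrak g=0$. It has the *PBW property*, and is called an *infinitesimal Hecke algebra*, if the natural surjection $U(\mathfrak g)\ltimes SV\to\operatorname{gr}H_\kappa$ is an isomorphism.

Define $\gamma_{2j+1}(x,y)\in S(\mathfrak g)$ by
$$\bigl(x,A(1+\tau^2A^2)^{-1}y\bigr)\det(1+\tau^2A^2)^{-1/2}=\sum_{j\ge0}\gamma_{2j+1}(x,y)(A)\,\tau^{2j},$$
and let $r_{2j+1}(x,y)\in U(\mathfrak g)$ be its symmetrization.

**Main Theorem** ([T, Theorem 1.4]). *The algebra $H_\kappa$ has the PBW property if and only if $\kappa=\sum_{j=0}^k\zeta_jr_{2j+1}$ for some $k\ge0$ and $\zeta_0,\dots,\zeta_k\in\mathbb C$.*

### Previous work

Etingof, Gan and Ginzburg [EGG] introduced these algebras and classified them for $\mathfrak{gl}_n$ and $\mathfrak{sp}_{2n}$. Later work [Kh, FS] extends their PBW criterion and support theorem to more general settings. The only proof of the Main Theorem that I know is Tsymbaliuk's.

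That proof first classifies the continuous Hecke algebras of $G$, using distributions on the scheme $\wedge^3(1-g)=0$ and arguments from [EGG, Theorem 3.14]. This scheme is in general not reduced. Its nilradical is computed from the theory of Pfaffian ideals and of $\mathrm{GL}_N$-stable ideals in $S(\wedge^2V)$, and the case $N=6$ needs a separate argument. The formula for $r_{2j+1}$ is then obtained by evaluating an integral over a Stiefel manifold.

### What is new

**Section 2 is a complete proof of the Main Theorem** that needs none of this. It rests on three standard facts:

1. The PBW property is equivalent to the Jacobi identity.
2. Symmetrization commutes with the adjoint action.
3. The conjugates of a Cartan subalgebra are dense in $\mathfrak g$.

The proof is a chain of equivalences, so one calculation gives necessity, sufficiency and the explicit formula.

Sections 3 and 4 are supplements and are not used in Section 2. Section 3 reproves the continuous classification [T, Theorem 1.3] without determinantal ideals. Section 4 proves the $W$-algebra isomorphism that is sketched in [T, Theorem 5.1], and corrects its uniqueness assertion by a sign.

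Some ideas come from elsewhere. The link between deformed Poisson brackets on a semidirect product and curvature tensors appears in the holonomy theory of Chi, Merkulov and Schwachhöfer [CMS]. Step 2 is the classical pair symmetry of a curvature tensor; compare also [EGG, Lemma 2.10]. Formula (4), which we verify directly, is an instance of Harish-Chandra's radial part formula [HC] for $\mathfrak{so}_4$.

## 2. Proof of the Main Theorem

Put $b_{ij}=e_i\wedge e_j$. The $b_{ij}$ with $i<j$ form an orthonormal basis of $\mathfrak g$. As a function on $\mathfrak g$, $b_{ij}$ is the matrix entry $a_{ij}$. Let $\partial_{ij}=-\partial_{ji}$ be the derivative along $b_{ij}$, so that the gradient of $F\in\mathbb C[\mathfrak g]$ is the skew matrix $\nabla F=(\partial_{ij}F)$.

We start from the standard criterion, valid for any Lie algebra and any module: $H_\kappa$ has the PBW property if and only if
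$$[\kappa(x,y),z]+[\kappa(y,z),x]+[\kappa(z,x),y]=0\qquad(x,y,z\in V)\tag{J}$$
holds in $V\otimes U(\mathfrak g)\subset U(\mathfrak g\ltimes V)$. This is the usual application of the diamond lemma; see [Kh, Theorem 2.5], and compare [EGG, Theorem 2.4].

### Step 1. Symmetrize

The symmetrization map $\sigma:S(\mathfrak g\ltimes V)\to U(\mathfrak g\ltimes V)$ is a bijection that commutes with the adjoint action of the whole Lie algebra $\mathfrak g\ltimes V$, including $V$. Since $[b_{ij},e_k]=\delta_{jk}e_i-\delta_{ik}e_j$, this gives
$$[\sigma(P),e_k]=\sigma\Bigl(\sum_l e_l\,\partial_{lk}P\Bigr)\qquad(P\in S(\mathfrak g)).\tag{1}$$

Write $\kappa(e_i,e_j)=\sigma(K_{ij})$. Then $K=(K_{ij})$ is an equivariant polynomial map $\mathfrak g\to\mathfrak g$. By (1), condition (J) is equivalent to
$$\beta_{ijkl}:=\partial_{ij}K_{kl}+\partial_{ik}K_{lj}+\partial_{il}K_{jk}=0\qquad\text{for all }i,j,k,l.\tag{2}$$

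### Step 2. Find a potential

By skew-symmetry alone,
$$\beta_{ijkl}-\beta_{jikl}-\beta_{klij}+\beta_{lkij}=2(\partial_{ij}K_{kl}-\partial_{kl}K_{ij}).$$
So (2) forces $K=\nabla F$, where $F(A)=\int_0^1\langle K(tA),A\rangle\,dt$ is a $G$-invariant polynomial. Hence (J) holds if and only if $K=\nabla F$ for an invariant polynomial $F$ satisfying the *Plücker equations*
$$P_{ijkl}F=0,\qquad P_{ijkl}:=\partial_{ij}\partial_{kl}+\partial_{ik}\partial_{lj}+\partial_{il}\partial_{jk}.\tag{3}$$

### Step 3. Restrict to a Cartan subalgebra

Let $n=\lfloor N/2\rfloor$, and let $\mathfrak h$ consist of the matrices $A=\sum_{r=1}^n\lambda_rb_{2r-1,2r}$. The conjugates of $\mathfrak h$ are dense, so an equivariant polynomial map on $\mathfrak g$ is determined by its restriction to $\mathfrak h$. Let $F$ be any invariant polynomial, and put $f=F|_{\mathfrak h}$ and $f_r=\partial f/\partial\lambda_r$.

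The operator $P_{ijkl}$ is alternating in its four indices, and $A\mapsto(P_{ijkl}F(A))$ is an equivariant map $\mathfrak g\to\wedge^4V$. So it suffices to test (3) at $A\in\mathfrak h$.

The element of $G$ that negates $e_{2r-1},e_{2r}$ and fixes the other basis vectors fixes $A$. Therefore $P_{ijkl}F(A)=0$ unless $\{i,j,k,l\}$ is a union of two pairs $\{2r-1,2r\}$ and $\{2s-1,2s\}$. For the same reason, $\nabla F(A)=\sum_r f_r\,b_{2r-1,2r}$.

We compute $P_{1234}F(A)$. For $B_\pm=b_{13}\pm b_{42}$ and $C_\pm=b_{14}\pm b_{23}$ we have
$$[B_\pm,A]=(\lambda_2\pm\lambda_1)C_\pm,\qquad [C_\pm,A]=-(\lambda_2\pm\lambda_1)B_\pm .$$
Differentiating the equivariance of $\nabla F$ shows that the Hessian of $F$ at $A$ sends $[Y,A]$ to $[Y,\nabla F(A)]$, for every $Y\in\mathfrak g$. So, when $\lambda_1^2\ne\lambda_2^2$, both $B_\pm$ and $C_\pm$ are eigenvectors of the Hessian with eigenvalue
$$\mu_\pm=\frac{f_2\pm f_1}{\lambda_2\pm\lambda_1}.$$
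It follows that $\partial_{13}\partial_{42}F(A)=\partial_{14}\partial_{23}F(A)=\frac12(\mu_+-\mu_-)$, and hence
$$P_{1234}F(A)=\frac{\partial^2f}{\partial\lambda_1\partial\lambda_2}+\frac{2(\lambda_1f_2-\lambda_2f_1)}{\lambda_1^2-\lambda_2^2}
=\frac1{\lambda_1^2-\lambda_2^2}\,\frac{\partial^2\bigl((\lambda_1^2-\lambda_2^2)f\bigr)}{\partial\lambda_1\partial\lambda_2}.\tag{4}$$
The same computation applies to any two pairs. Thus (3) is equivalent to
$$\frac{\partial^2}{\partial\lambda_r\partial\lambda_s}\bigl((\lambda_r^2-\lambda_s^2)f\bigr)=0\qquad(1\le r<s\le n).\tag{5}$$

### Step 4. Compare coefficients

Suppose $n\ge2$. Fix $r<s$ and the exponents of all the other variables. Let $c(a,b)$ be the corresponding coefficient of $\lambda_r^a\lambda_s^b$ in $f$, with $c(a,b)=0$ if $a$ or $b$ is negative. Equation (5) reads
$$c(a+2,b)=c(a,b+2)\qquad(a,b\ge-1).$$
An odd exponent can be lowered in this way to $-1$, so every monomial with an odd exponent has coefficient zero. Any two monomials with even exponents and the same total degree are connected by such moves. Thus (5) says exactly that $f$ is a linear combination of the complete symmetric polynomials $h_j(\lambda_1^2,\dots,\lambda_n^2)$.

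The same conclusion holds for $N=3$. In that case (5) is empty, and $f$ is even because $\operatorname{diag}(1,-1,-1)\in G$ sends $b_{12}$ to $-b_{12}$.

Now define invariant polynomials $F_j$ by
$$D:=\det(1+\tau^2A^2)^{-1/2}=\sum_{j\ge0}F_j(A)\,\tau^{2j}.$$
On $\mathfrak h$ we have $D=\prod_r(1-\tau^2\lambda_r^2)^{-1}$, so $F_j|_{\mathfrak h}=h_j(\lambda_1^2,\dots,\lambda_n^2)$. Hence the invariant solutions of (3) are exactly the linear combinations of the $F_j$.

Finally, the derivative of $D$ along $Y\in\mathfrak g$ is $-\tau^2\operatorname{tr}\bigl(YA(1+\tau^2A^2)^{-1}\bigr)D$. Equivalently, $\nabla D=2\tau^2A(1+\tau^2A^2)^{-1}D$, that is,
$$\nabla F_0=0,\qquad \partial_{ik}F_{j+1}=2\gamma_{2j+1}(e_i,e_k).\tag{6}$$
So (J) holds if and only if $\kappa$ is a linear combination of the $r_{2j+1}$. $\blacksquare$

## 3. Supplement: continuous Hecke algebras

Let $\mathcal O(G)^*$ be the convolution algebra of linear functionals on $\mathcal O(G)$, and let $\kappa:\wedge^2V\to\mathcal O(G)^*$ be $G$-equivariant. By [EGG, Theorem 2.4], the algebra $\mathcal H_\kappa=(\mathcal O(G)^*\ltimes TV)/([x,y]-\kappa(x,y))$ has the PBW property if and only if
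$$(z-gz)\kappa(x,y)+(x-gx)\kappa(y,z)+(y-gy)\kappa(z,x)=0\qquad(x,y,z\in V).\tag{7}$$
Let $S$ be the reduced variety $\{g\in G:\operatorname{rk}(1-g)\le2\}$.

**Theorem 2** ([T, Theorem 1.3]). *The algebra $\mathcal H_\kappa$ has the PBW property if and only if $\kappa(x,y)=((g-g^{-1})x,y)\,c$ for some invariant $c\in\mathcal O(S)^*$.*

*Proof.* View $\kappa$ as an invariant functional on $M=\mathcal O(G)\otimes\wedge^2V$, the space of regular maps $G\to\wedge^2V$. Write $i_w$ for contraction with a vector $w$. Let $R\subset M$ be the span of the maps $i_{(1-g)w}\Xi$, where $w:G\to V$ and $\Xi:G\to\wedge^3V$ are regular. Since $(1-g)^t=-(1-g)g^{-1}$, condition (7) says exactly that $\kappa(R)=0$.

Put $\omega=g-g^{-1}\in M^G$, and define $\pi:M\to\mathcal O(S)$ by $\pi(\varphi)=-\langle\varphi,\omega\rangle|_S$. We must show that $\kappa(R)=0$ if and only if $\kappa=c\circ\pi$ with $c$ invariant.

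For $g\in S$, the space $L=\operatorname{im}(1-g)$ has dimension at most $2$ and contains the image of $\omega$. So $\omega\in\wedge^2L$, and $\langle i_w\Xi,\omega\rangle=\langle\Xi,w\wedge\omega\rangle=0$ for $w\in L$. Thus $\pi(R)=0$, which proves sufficiency.

For necessity, we claim that
$$M^G\subset R+\mathbb C[\operatorname{tr}g]\,\omega.\tag{8}$$
As in Step 3, an element $\varphi\in M^G$ is determined by its restriction to the torus $\{\exp\sum_r\theta_rb_{2r-1,2r}\}$, and there it has the form $\sum_r\varphi_rb_{2r-1,2r}$. Permuting the pairs shows that $\varphi_1$ determines $\varphi$ and is symmetric in $\theta_2,\dots,\theta_n$.

Diagonal matrices in $G$ can change the signs of any set of the $\theta_r$ if $N$ is odd, and of any set of even size if $N$ is even. Under such a change, $\varphi_1$ changes sign exactly when $\theta_1$ does. Therefore
$$\varphi_1=p\,\sin\theta_1+q\,\sin\theta_2\cdots\sin\theta_n,\qquad p,q\in\Lambda,$$
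with $q=0$ for odd $N$. Here $\Lambda$ is the algebra of polynomials in $\cos\theta_1,\dots,\cos\theta_n$ that are symmetric in the last $n-1$ variables.

We have $\omega_1=2\sin\theta_1$. For even $N$, put
$$\omega'=\Bigl(\sum_l i_{(1-g)e_l}\,i_{e_l}\Bigr)^{n-1}(e_1\wedge\dots\wedge e_N)\in M^G.$$
Then $\omega'\in R$ because $n\ge2$. The operator in parentheses is contraction with $\pm\omega$, so $\omega'_1$ is a nonzero multiple of $\sin\theta_2\cdots\sin\theta_n$. For odd $N$, put $\omega'=0$.

Let $Y=\frac12(1-g)(1-g^{-1})$. For $k\ge1$, the operator
$$D_k\varphi=\sum_l i_{Y^ke_l}(e_l\wedge\varphi)$$
maps $M^G$ into $M^G\cap R$. On the torus $Y$ is diagonal, and $D_k$ multiplies $\varphi_1$ by $2\sum_{r\ge2}(1-\cos\theta_r)^k$. These power sums, together with $\operatorname{tr}g$, generate $\Lambda$. So every $\varphi\in M^G$ is obtained from $\omega$ and $\omega'$ by applying polynomials in $\operatorname{tr}g,D_1,D_2,\dots$. Every term that involves $\omega'$ or some $D_k$ lies in $R$. This proves (8).

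If $p$ is a nonzero polynomial, then $\pi(p(\operatorname{tr}g)\omega)\ne0$, as one sees at $g=\exp(\theta b_{12})$. Hence (8) gives $M^G\cap\ker\pi\subset R$. So if $\kappa(R)=0$, then $\kappa=c\circ\pi$ on $M^G$ for some functional $c$ on $\mathcal O(S)^G$. Extend $c$ to $\mathcal O(S)$ by the invariant projection. By complete reducibility, invariant functionals that agree on $M^G$ agree on $M$. $\blacksquare$

## 4. Supplement: the $W$-algebra isomorphism

Fix $m\ge1$. Let $H_m$ be the quotient of $(U(\mathfrak g)\ltimes TV)[\zeta_0,\dots,\zeta_{m-1}]$, with the $\zeta_j$ central, by the relations
$$[x,y]=\sum_{j=0}^m\zeta_jr_{2j+1}(x,y),\qquad\zeta_m:=1.\tag{9}$$
Filter it by $\deg\mathfrak g=2$, $\deg V=2m+2$ and $\deg\zeta_j=4(m-j)$.

Let $V'=\mathbb C^{2m+1}$ and $\tilde{\mathfrak g}=\mathfrak{so}(V\oplus V')$. Let $(\mathbf e,\mathbf h,\mathbf f)$ be a principal $\mathfrak{sl}_2$-triple in $\mathfrak{so}(V')$, and let $W=U(\tilde{\mathfrak g},\mathbf e)$ be the finite $W$-algebra with its Kazhdan filtration. We identify $\tilde{\mathfrak g}$ with its dual by $-\frac12\operatorname{tr}$; another normalization only rescales $\mathbf e$. We use the following general facts ([GG], [P]; see also [LT, Sections 1.5–1.6]).

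- **(W1)** $\operatorname{gr}W=\mathbb C[\mathcal S]$, where $\mathcal S=\mathbf e+\ker\operatorname{ad}\mathbf f$. Commutators induce a Poisson bracket of degree $-2$. A linear coordinate on the weight $-k$ part of $\ker\operatorname{ad}\mathbf f$ has degree $k+2$.
- **(W2)** The group $\mathrm O(V)$, which centralizes the triple, acts on $W$ compatibly with (W1). The differential of this action is $\operatorname{ad}\circ\,\iota$, where $\iota:\mathfrak g\to W$ is the natural embedding.
- **(W3)** The center of $W$ is generated by the images of the symmetrized basic invariants of $\tilde{\mathfrak g}$. Their symbols are the restrictions of these invariants to $\mathcal S$, and are algebraically independent.

**Theorem 3.** *There are exactly two isomorphisms of filtered algebras $H_m\to W$ that extend $\iota$. They differ by the automorphism of $H_m$ that negates $V$ and fixes $\mathfrak g$ and the $\zeta_j$.*

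In [T, Theorem 5.1] the isomorphism is said to be unique, which must be read up to this sign. We follow the strategy of Losev and Tsymbaliuk [LT], but we do not need to compute the Poisson center first.

*Proof.* **Coordinates on the slice.** Let $u\in V'$ be a lowest weight vector, scaled so that $(u,\mathbf e^{2m}u)=(-1)^{m+1}$. The points of $\mathcal S$ are
$$X=A+v\wedge u+B,$$
where $A\in\mathfrak g$, $v\in V$, and $B$ lies in the principal slice $\mathcal S\cap\mathfrak{so}(V')$. Put $t=-z^2$ and write
$$\det(1-zX)=\sum_ip_it^i,\qquad \det(1-zB)=\sum_{i=0}^mq_it^i.$$
By Kostant's theorem [Ko], $q_1,\dots,q_m$ are coordinates on the principal slice. Also $\det(1-zA)^{-1}=\sum_jF_jt^j$.

By weights, $(u,B^ku)=0$ for $k<2m$, and $(u,B^{2m}u)=(-1)^{m+1}$. Taking a Schur complement, we obtain
$$\frac{\det(1-zX)}{\det(1-zA)}=\det(1-zB)\Bigl(1+z^2\bigl(v,(1-zA)^{-1}v\bigr)\bigl(u,(1-zB)^{-1}u\bigr)\Bigr).$$
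Modulo $z^{2m+3}$, the right side is $\sum_{i\le m}q_it^i+(v,v)t^{m+1}$. The coefficients of $t,\dots,t^m$ show that the $a_{ij}$ $(i<j)$, the $v_i$, and $p_1,\dots,p_m$ freely generate $\mathbb C[\mathcal S]$. Here $\deg a_{ij}=2$, $\deg v_i=2m+2$ and $\deg p_i=4i$. The coefficient of $t^{m+1}$ gives
$$(v,v)=\sum_{j=0}^{m+1}p_{m+1-j}F_j(A).\tag{10}$$

**Existence.** The element $-1\in\mathrm O(V)$ splits $W$ into even and odd parts. Lift each $p_i$ to an even central element $Z_i$, as in (W3). The odd elements of degree at most $2m+2$ form a copy of the $\mathfrak g$-module $V$, in which $e_i$ has symbol $v_i$. By (W1), the ordered monomials in the $e_i$, the $b_{ij}$ and $Z_1,\dots,Z_m$ form a basis of $W$ compatible with the filtration.

For $x,y\in V$, the commutator $[x,y]$ is even and has degree at most $4m+2<2(2m+2)$. So it lies in $U(\mathfrak g)[Z_1,\dots,Z_m]$. The coefficient of each monomial in the $Z_i$ is equivariant, and it satisfies (J) by the Jacobi identity in $W$. By Section 2,
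$$[x,y]=\sum_{j=0}^m\eta_jr_{2j+1}(x,y),\qquad\eta_j\in\mathbb C[Z_1,\dots,Z_m],\quad\deg\eta_j\le4(m-j).$$

Let $\bar\eta_j$ be the image of $\eta_j$ in $\operatorname{gr}_{4(m-j)}W$. Take the Poisson bracket of (10) with $v_k$. The $p_i$ are Poisson central, so (1) and (6) give
$$\sum_{i,j}v_i\,\bar\eta_j\,\gamma_{2j+1}(e_i,e_k)=\sum_{i,j}v_i\,p_{m-j}\,\gamma_{2j+1}(e_i,e_k).$$
Comparing coefficients of the $v_i$, and then degrees in $A$, yields $\bar\eta_j=p_{m-j}$. In particular $\eta_m=1$.

Hence $\zeta_j\mapsto\eta_j$ defines a filtered homomorphism $H_m\to W$ extending $\iota$. The ordered monomials of degree at most $d$ span the $d$-th filtered piece of $H_m$, and their images form a basis of the $d$-th filtered piece of $W$. So this is a filtered isomorphism.

**Uniqueness up to sign.** Identify $H_m$ with $W$, and let $\alpha$ be a filtered automorphism fixing $\mathfrak g$. By degrees, Schur's lemma and (W3),
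$$\alpha(x)=cx+\psi(x),\qquad\alpha(\zeta_j)=s_j+\Pi s_j' .$$
Here $c\in\mathbb C$, the map $\psi:V\to U(\mathfrak g)[\zeta]$ is equivariant, and $s_j,s'_j\in\mathbb C[\zeta]$. If $N$ is odd, $\Pi$ is the odd central element with symbol $\operatorname{Pf}X$. If $N$ is even, $\Pi=0$. Applying $\alpha$ to (9) and taking odd parts gives
$$c\bigl([\psi(x),y]-[\psi(y),x]\bigr)=\Pi\sum_{j<m}s_j'\,r_{2j+1}(x,y).\tag{11}$$

Suppose $c\psi\ne0$. The leading symbol of $\psi$ is a nonzero equivariant polynomial map $\Psi:\mathfrak g\to V$, depending polynomially on $p_1,\dots,p_m$. The sign argument of Step 3 shows that $N$ is odd and $\Psi|_{\mathfrak h}=\phi\,e_N$ with $\phi\ne0$. For $A\in\mathfrak h$ we have $[b_{1N},A]=\lambda_1b_{2N}$, so equivariance gives $\lambda_1\partial_{2N}\Psi_1=\phi$.

Take $x=e_N$ and $y=e_1$. By (1), the symbol of the left side of (11) is $c\sum_lv_l(\partial_{l1}\Psi_N-\partial_{lN}\Psi_1)$. On the locus $A\in\mathfrak h$, $v=e_2$, it equals
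$$-\frac c{\lambda_1}\,\frac{\partial(\lambda_1\phi)}{\partial\lambda_1}\ne0.$$
The symbol of the right side is divisible by $\operatorname{Pf}X$, which vanishes on this locus because $Xe_N=0$. This is a contradiction.

Thus $c\psi=0$. Since $W$ is a domain and the $r_{2j+1}$ are linearly independent over $\mathbb C[\zeta]$, equation (11) gives $\alpha(\zeta_j)\in\mathbb C[\zeta]$. Surjectivity of $\alpha$ then forces $c\ne0$, so $\psi=0$. Finally, (9) gives $c^2=1$ and $\alpha(\zeta_j)=\zeta_j$. Both signs of $c$ define automorphisms. $\blacksquare$
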